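# On the Fibres of the Algebraic Reduction in Algebraic Codimension Two

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a compact connected complex manifold of dimension $n$ and algebraic dimension $a(X)$. After a modification, the algebraic reduction of $X$ is a holomorphic map $f:X\to B$ onto a projective manifold of dimension $a(X)$. If $a(X)=n-1$, the general fibre is an elliptic curve. This paper determines which classes of surfaces occur as fibres in the next case, $a(X)=n-2$.

By the work of Kawai [Ka69], Ueno and Kuhlmann (see [Ue75, §12]), such a fibre has Kodaira dimension at most $0$ and is not ruled over a curve of genus $\ge 2$. This is only a necessary condition, and the problem is to decide which of the remaining classes really occur.

Several of them are well known to occur. A surface of algebraic dimension $0$ appears in its product with a curve. Manifolds in class $\mathcal C$ were analysed by Fujiki [Fu83]. Further examples come from suspensions of automorphisms and from twistor spaces, see e.g. [Fu00]. The recently constructed complex structures on $S^6$ are fibred by tori [En26], [Vi26].

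To my knowledge the problem has remained open for four kinds of surfaces: hyperelliptic surfaces, K3 surfaces of algebraic dimension $1$, secondary Kodaira surfaces, and blow-ups of elliptic Hopf surfaces. Each carries a canonical elliptic fibration over $\mathbf P_1$. One might expect these fibrations to combine into a new meromorphic function on $X$, which would rule the surfaces out. Without a Kähler assumption, however, that function may have essential singularities along the singular fibres of $f$. We show that the first two kinds do occur and the last two do not.

**Theorem 1.** *Let $n\ge 3$, and consider the following bimeromorphic classes of surfaces.*

| class | algebraic dimension |
|---|---|
| rational, ruled over an elliptic curve, Enriques, hyperelliptic | $2$ |
| K3, torus | $0$, $1$ or $2$ |
| primary Kodaira | $1$ |
| class VII | $0$ |

*(1) If $X$ is a compact complex $n$-fold with $a(X)=n-2$, then the very general fibre of its algebraic reduction appears in the table.*

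*(2) Every class in the table, with each of the indicated algebraic dimensions, is that of the very general fibre for some such $X$.*

All the projective entries come from one construction, which works in every dimension and needs no automorphisms of the fibre.

**Theorem 2.** *Let $F$ be a compact connected complex manifold of dimension at least $2$. Let $g_i:F\to Y_i$, $1\le i\le r$, be surjective holomorphic maps whose general fibres are smooth curves of genus one. Assume that every meromorphic function on $F$ which is constant on the general fibres of all the $g_i$ is constant.*

*Then there is a compact complex manifold $X$ whose algebraic reduction is a holomorphic map $f:X\to\mathbf P_1$, and which over the complement of $r$ points is the trivial family with fibre $F$.*

This applies to every hyperelliptic surface and to every Enriques surface, including those with finite automorphism group.

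The proofs are arranged as follows.

(1) In Section 1 we replace an elliptic curve by a Hopf manifold, and show that this destroys every meromorphic function which varies along the neighbouring curves. The operation is an analogue of Kodaira's logarithmic transformation. Exchanges of this kind are not new; compare the surgery of Tsuji [Ts84].

(2) In Section 2 we treat fibres of algebraic dimension $1$. For tori and K3 surfaces the curve to be replaced exists only in a special fibre, and the surgery has to allow unipotent holonomy.

(3) In Section 3 we exclude elliptic fibres with $b_1=1$, by applying the maximum principle to a jumping locus of flat line bundles. Compactness of the base is essential here, as the families over a disc constructed by Fujiki and Pontecorvo [FP10] show.

Theorem 1 concerns classes of surfaces. It does not decide which individual members of each class occur. For instance, I do not know whether a projective K3 surface of Picard number one can be the very general fibre.

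## Preliminaries

**(0.1)** Manifolds are connected. A *fibration* is a surjective holomorphic map $f:X\to B$ of compact manifolds with connected fibres. We write $F_b=f^{-1}(b)$. We denote by $B^\circ$ a dense Zariski open set over which $f$ is smooth, and put $X^\circ=f^{-1}(B^\circ)$.

A subset of $B$ is *thin* if it lies in a countable union of locally closed analytic subsets of smaller dimension. *Very general* means outside a thin set.

If $B$ is projective, then $f$ is an algebraic reduction if and only if $a(X)=\dim B$. In that case every meromorphic function on $X$ is constant on the general fibre. Algebraic dimension is invariant under generically finite surjective maps, and $a(X\times\mathbf P_k)=a(X)+k$. See [Ue75, §3].

**(0.2)** For surfaces we follow [BHPV04]. In particular, class VII means $b_1=1$ and $\kappa=-\infty$.

Let $F$ be a surface with $b_1(F)=1$, and let $\xi$ generate $H^1(F,\mathbf Z)$. For $\lambda\in\mathbf C^*$ let $L_\lambda$ be the flat line bundle with monodromy $\gamma\mapsto\lambda^{\xi(\gamma)}$. The map $H^1(F,\mathbf C)\to H^1(F,\mathcal O_F)$ is bijective. Hence every line bundle with $c_1=0$ in $H^2(F,\mathbf Z)$ is some $L_\lambda$.

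Since $b_1$ is odd, the intersection form is negative definite on real $(1,1)$-classes. So a divisor of self-intersection $0$ has torsion Chern class. Both facts are in [BHPV04, IV.2].

**(0.3)** *If a compact manifold $X$ contains a smooth connected divisor $D$ with $a(D)=0$, then $a(X)\le 1$.*

Indeed, let $L$ be a line bundle on $X$. Taking degrees with respect to a Gauduchon metric, we see that a non-zero section of $L^k$ vanishes along $D$ to order at most $Ck$. Every line bundle on $D$ has $h^0\le1$. Filtering by the order of vanishing gives $h^0(L^k)\le Ck+1$. Two algebraically independent functions with poles bounded by a divisor $P$ would give $h^0(kP)\ge k^2/2$.

**(0.4)** *Let $g:U\to V$ be a proper holomorphic submersion of manifolds whose fibres are elliptic curves. If the fibre class is zero in $H_2(U,\mathbf Q)$, then every meromorphic function on $U$ is constant on the general fibre.*

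In fact the polar divisor has degree $0$ on the fibres, so it misses every fibre which it does not contain.

The hypothesis holds for a principal $\mathbf C/\Lambda$-bundle whose Chern class $c\in H^2(V,\Lambda)$ is not torsion. In that case the Leray differential $H^0(V,R^2g_*\mathbf Q)\to H^2(V,R^1g_*\mathbf Q)$ is contraction with $c$, hence injective.

## 1. Projective fibres

**(1.1) The surgery.** Let $Z$ be a compact manifold and $U\subset Z$ an open set. Let $g:U\to V$ be a proper submersion onto a ball $V\subset\mathbf C^k$ centred at $0$, with elliptic curves as fibres. We assume $k\ge2$ and put $\Gamma=g^{-1}(0)$.

After shrinking $V$, the family has a section and takes the form
$$U=(\mathbf C^*\times V)/\langle\gamma\rangle,\qquad \gamma(w,y)=(q(y)w,\,y),$$
with $q$ holomorphic and $0<|q|<1$. Put
$$W=\{(\rho,\eta)\in\mathbf C\times(\mathbf C^k\setminus0)\;:\;\rho\eta\in V\},$$
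and let $\tilde V$ be the blow-up of $V$ at $0$. The map
$$W\to\tilde V,\qquad(\rho,\eta)\mapsto(\rho\eta,[\eta])$$
is a principal $\mathbf C^*$-bundle for the action $s\cdot(\rho,\eta)=(s\rho,s^{-1}\eta)$.

Let $\tilde U$ be the quotient of $W$ by the automorphism
$$(\rho,\eta)\mapsto q(\rho\eta)\cdot(\rho,\eta).$$
Then $\tilde U\to\tilde V$ is a proper submersion with elliptic fibres. Over the exceptional divisor lies the Hopf manifold
$$D=\{\rho=0\}=(\mathbf C^k\setminus0)/q(0)^{\mathbf Z}.$$

The substitution $(w,y)=(\rho,\rho\eta)$ is an isomorphism $\tilde U\setminus D\simeq U\setminus\Gamma$ over $V\setminus0$. Both $U$ and $\tilde U$ are proper over $V$. Hence
$$Z'=(Z\setminus\Gamma)\cup\tilde U$$
is a compact complex manifold.

**1.2 Lemma.** *Every meromorphic function on $Z'$ is constant on the general fibre of $g$. Every holomorphic map on $Z$ whose restriction to $U$ factors through $g$ induces a holomorphic map on $Z'$.*

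**Proof.** The manifold $D$ is diffeomorphic to $S^1\times S^{2k-1}$, so $H_2(D,\mathbf Q)=0$. It contains fibres of $\tilde U\to\tilde V$. All fibres are therefore homologous to zero in $\tilde U$, and (0.4) applies. For the second assertion use the map $\tilde U\to V$. ∎

**(1.3) Proof of Theorem 2.** Let $Z=F\times\mathbf P_1$. Choose distinct points $t_1,\dots,t_r\in\mathbf P_1$ and general points $y_i\in Y_i$.

Over a small ball $V_i$ around $(y_i,t_i)$, the map $g_i\times\mathrm{id}$ is a proper submersion $U_i\to V_i$ with elliptic fibres. We have $\dim V_i=\dim F\ge2$. As the $t_i$ are distinct, we may take the $U_i$ disjoint.

Perform (1.1) in each $U_i$ and call the result $X$. By (1.2) the second projection induces a fibration $f:X\to\mathbf P_1$. Nothing has changed over $\mathbf P_1\setminus\{t_1,\dots,t_r\}$.

Let $u$ be a meromorphic function on $X$. By (1.2), $du$ vanishes along the fibres of $g_i\times\mathrm{id}$ on a non-empty open subset of
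$$F\times(\mathbf P_1\setminus\{t_1,\dots,t_r\}).$$
By the identity theorem it does so at the general point of this manifold. Thus for general $t$ the function $u(\cdot,t)$ is constant on the general fibres of every $g_i$. By assumption it is constant. Hence $u$ is a function of $t$, and $a(X)=1$. ∎

**1.4 Corollary.** *Each of the following surfaces is the general fibre of the algebraic reduction of a compact threefold:*

*(1) every hyperelliptic surface;*

*(2) every Enriques surface;*

*(3) a product of two elliptic curves, and its Kummer surface;*

*(4) a blow-up of $\mathbf P_2$;*

*(5) a blow-up of $E\times\mathbf P_1$, for every elliptic curve $E$.*

**Proof.** It suffices to find two different genus one fibrations on the surface. Their fibres are transversal at a general point, so the hypothesis of Theorem 2 holds.

A hyperelliptic surface $(E\times E')/G$ maps to $E/G$ and to $E'/G$. Every complex Enriques surface has at least two elliptic pencils [Co85]. In (3) use the two projections. In (4) resolve the base points of two general pencils of cubics.

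In (5) use the maps $(x,z)\mapsto z$ and $(x,z)\mapsto z/\wp(x)$, after resolving the second. Its general fibre is the graph of a multiple of $\wp$, hence isomorphic to $E$. ∎

**1.5 Remark.** Theorem 2 also applies to a smooth hypersurface of bidegree $(3,3)$ in $\mathbf P_2\times\mathbf P_2$. By the Lefschetz theorem, an effective divisor of degree $0$ on the general fibres of both projections is zero. So these Calabi–Yau threefolds are fibres of algebraic reductions of fourfolds.

## 2. Fibres of algebraic dimension one

A surface of algebraic dimension $1$ has only one elliptic fibration, so Theorem 2 is not available.

**2.1 Theorem.** *There are compact threefolds of algebraic dimension $1$ whose algebraic reductions have as very general fibre a torus of algebraic dimension $1$, respectively a surface bimeromorphic to a K3 surface of algebraic dimension $1$.*

**Proof.** (1) Let $E=\mathbf C/\Lambda$ be an elliptic curve, and let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$. Put
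$$Z=(\mathbf C^*\times E\times E)/\langle\gamma\rangle,\qquad\gamma(w,z,t)=(qw,\,z+t,\,t).$$
The coordinate $t$ defines a fibration $Z\to E$ whose fibres are the tori
$$T_t=(\mathbf C^*\times E)/\langle(q,t)\rangle .$$

Each $T_t$ maps onto $\mathbf C^*/q^{\mathbf Z}$ with kernel $E$, so $a(T_t)\ge1$. Suppose that $T_t$ is algebraic. By Poincaré's reducibility theorem it contains an elliptic curve complementary to $E$. This curve is the image of $x\mapsto(e^{2\pi ix},cx)$ for some $c\in\mathbf C$. For some $m\ge1$ we then have $mc\in\Lambda$, and $mt=mc\tau$ in $E$. This leaves only countably many $t$. Hence $a(T_t)=1$ for very general $t$.

The involution $\iota(w,z,t)=(w^{-1},-z,t)$ satisfies $\iota\gamma\iota=\gamma^{-1}$. It descends to $Z$ and acts as $-1$ on every $T_t$.

Choose $z_0\in E$ with $2z_0\ne0$, and let $\Gamma\subset Z$ be the elliptic curve $\{z=z_0,\ t=0\}$. Then $\Gamma\cap\iota\Gamma=\emptyset$.

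(2) Let $J(y_1,y_2)=(y_1+y_2,\,y_2)$ and put
$$N=(\mathbf C^*\times\mathbf C^2)\big/\big\langle(w,y)\mapsto(qw,Jy)\big\rangle .$$
The map $N\to Z$ given by $z=z_0+y_1$, $t=y_2$ is locally biholomorphic. It maps the compact curve $\{y=0\}$ isomorphically onto $\Gamma$. It therefore identifies neighbourhoods of the two curves, and we denote both curves by $\Gamma$.

Next put
$$\tilde N=\big(\mathbf C\times(\mathbf C^2\setminus0)\big)\big/\big\langle(\rho,\eta)\mapsto(q\rho,\,q^{-1}J\eta)\big\rangle .$$
This is a line bundle over the Hopf surface
$$D=\{\rho=0\}=(\mathbf C^2\setminus0)/\langle q^{-1}J\rangle .$$
The substitution $(w,y)=(\rho,\rho\eta)$ gives an isomorphism $\tilde N\setminus D\simeq N\setminus\Gamma$.

We claim that a sequence in this open manifold tends to $\Gamma$ in $N$ if and only if it tends to $D$ in $\tilde N$.

Suppose it tends to $\Gamma$. Choose representatives with $|q|\le|w|\le1$ and $y\to0$. Then $\eta=y/w\to0$. Let $m\geq 0$ be minimal with $\|(q^{-1}J)^m\eta\|\ge1$. Then $m\to\infty$, the vectors $(q^{-1}J)^m\eta$ stay in a compact subset of $\mathbf C^2\setminus0$, and $q^m\rho\to0$. So the sequence tends to $D$.

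Conversely, suppose it tends to $D$. Choose representatives with $\eta$ in a compact set and $\rho\to0$. Choose $m$ with $|q|\le|q^{-m}\rho|\le1$. Then $m\to\infty$, and since $J$ is unipotent,
$$\|J^{-m}(\rho\eta)\|\le C\,m\,|q|^m\longrightarrow0 .$$
So the sequence tends to $\Gamma$. This proves the claim.

(3) By the claim, punctured neighbourhoods of $\Gamma$ correspond to punctured neighbourhoods of $D$. We may thus replace $\Gamma$ by $D$ and obtain a compact complex manifold. We perform the same operation along $\iota\Gamma$, transporting it by $\iota$.

Let $X$ be the result. By construction $\iota$ acts on $X$. The function $y_2=\rho\eta_2$ is holomorphic on $\tilde N$. Hence $t$ extends to an $\iota$-invariant fibration $f:X\to E$, with fibre $T_t$ for $t\ne0$.

Since $J$ is not diagonalisable, the Hopf surface $D$ has no non-constant meromorphic function [Ko66, §10]. By (0.3) we get $a(X)=1$. So $f$ is the algebraic reduction of $X$, which is the first example.

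A desingularisation of $X/\iota$ also has algebraic dimension $1$. Its very general fibre over $E$ is bimeromorphic to the Kummer surface of $T_t$, a K3 surface of algebraic dimension $1$. ∎

**2.2 Remark.** The second threefold has no relative algebraic reduction. That is, its map to $E$ has no meromorphic factorisation through a compact surface which induces the algebraic reductions of the very general fibres. Such a surface would be ruled over $E$, hence algebraic.

**2.3 Proposition.** *There is a compact threefold whose algebraic reduction is a smooth fibration by primary Kodaira surfaces.*

**Proof.** Choose algebraically independent numbers $\tau,\beta$ in the upper half plane. Let $Y$ be the quotient of $\mathbf C^2$, with coordinates $(z,t)$, by the lattice with basis
$$\gamma_1=(1,0),\quad\gamma_2=(i,0),\quad\gamma_3=(0,1),\quad\gamma_4=(\tau\beta,\beta).$$
The coordinate $t$ gives a fibration $Y\to B=\mathbf C/(\mathbf Z+\beta\mathbf Z)$ with fibre $A=\mathbf C/\mathbf Z[i]$.

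For $c\in H^2(Y,\mathbf C)$ write $c_{jk}=c(\gamma_j,\gamma_k)$. The image of $c$ in $H^2(Y,\mathcal O_Y)$ vanishes if and only if $c\wedge dz\wedge dt=0$. Explicitly this reads
$$-\tau\beta\,c_{12}-i\beta\,c_{13}+i\,c_{14}+\beta\,c_{23}-c_{24}=0.\tag{$*$}$$
For an integral class, $(*)$ forces $c_{12}=0$. So every divisor on $Y$ has degree $0$ on $A$, and $a(Y)=1$.

Now let $\Lambda=\mathbf Z+\tau\mathbf Z$. Define $c\in H^2(Y,\Lambda)$ by $c_{12}=1$ and $c_{23}=\tau$, with all other $c_{jk}$, $j<k$, equal to zero. This class satisfies $(*)$. By the exact sequence
$$H^1(Y,\mathcal O_Y/\Lambda)\to H^2(Y,\Lambda)\to H^2(Y,\mathcal O_Y),$$
it is the Chern class of a principal $\mathbf C/\Lambda$-bundle $X\to Y$.

By (0.4) we have $a(X)=a(Y)=1$. Each fibre of $X\to B$ is a principal elliptic bundle over $A$ with Chern class $c_{12}\ne0$, that is, a primary Kodaira surface. ∎

## 3. Surfaces which do not occur

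In this section $f:X\to B$ is a fibration with $B$ projective and $a(X)=\dim B=\dim X-2$. We begin with a form of the classical argument of [Ue75, §12].

**3.1 Lemma.** *Let $\mathcal E$ be a coherent sheaf on $X$ which is locally free on $X^\circ$. Consider the set of $b\in B^\circ$ such that $H^0(F_b,\mathcal E|F_b)$ has dimension at least $2$ and generates a subsheaf of rank one. This set is thin.*

**Proof.** Suppose not. The coherent sheaf $f_*\mathcal E$ commutes with base change on a dense Zariski open set, so it has rank at least $2$. For $H$ sufficiently ample on $B$, we therefore find sections $s_1,s_2$ of $\mathcal E\otimes f^*H$ whose restrictions to the general fibre are linearly independent over $\mathbf C$.

The section $s_1\wedge s_2$ vanishes on the fibres over a set which is not thin, hence on all of $X^\circ$. So $s_1,s_2$ generate a sheaf of rank one, and $s_1/s_2$ is a meromorphic function on $X$. It is not constant on the general fibre, which contradicts (0.1). ∎

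**3.2 Theorem.** *Assume that the smooth fibres of $f$ have $b_1=1$. Then the very general fibre has algebraic dimension $0$.*

**Proof.** The fibres are not algebraic. Suppose that the set of $b$ with $a(F_b)=1$ is not thin.

(1) The monodromy acts on $H^1(F_b,\mathbf Z)\simeq\mathbf Z$ by signs. After a base change of degree at most $2$ and desingularisation, we may assume that it acts trivially. This does not change $a(X)$.

Fix a generator $\xi$. Over a small ball $V\subset B^\circ$, it defines an infinite cyclic covering of $f^{-1}(V)$. The bundles $L_\lambda$ of (0.2) then form a holomorphic line bundle on $f^{-1}(V)\times\mathbf C^*$. By semicontinuity,
$$\Sigma=\{(b,\lambda)\in B^\circ\times\mathbf C^*\;:\;h^0(F_b,L_\lambda)\ge2\}$$
is a closed analytic subset.

A holomorphic section of a unitary flat line bundle has constant length. So $\Sigma$ does not meet $\{|\lambda|=1\}$. In particular the fibres of $\Sigma\to B^\circ$ are discrete.

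If $a(F_b)=1$, then $F_b$ is elliptic. By (0.2), a sufficiently large and divisible multiple of an elliptic fibre defines some $L_\lambda$ with $h^0\ge2$. Hence the image of $\Sigma$ in $B^\circ$ is not thin. It follows that $\Sigma$ has an irreducible component $C$ of dimension $\dim B$. Replacing $\xi$ by $-\xi$ if necessary, we may assume $|\lambda|<1$ on $C$.

(2) We claim that $\lambda$ is constant on $C$. Put
$$m(b)=\sup\{\log|\lambda|\;:\;(b,\lambda)\in C\},$$
with $m(b)=-\infty$ if the set is empty. For every $\varepsilon>0$ the set $C\cap\{|\lambda|\ge\varepsilon\}$ is proper over $B^\circ$. So $m$ is upper semicontinuous, and the supremum is attained whenever it is finite.

Suppose it is attained at $(b_0,\lambda_0)$. Near this point $C$ is a finite branched covering of a neighbourhood of $b_0$. The maximum of $\log|\lambda|$ over its sheets is plurisubharmonic. This maximum is at most $m$, with equality at $b_0$. Thus $m$ satisfies the sub-mean value inequality at $b_0$ on every complex line. Therefore $m$ is plurisubharmonic.

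Since $m\le0$ and $m\not\equiv-\infty$, it extends to a plurisubharmonic function on the compact manifold $B$. So $m$ is a finite constant. Then $|\lambda|$ attains its maximum on $C$, and the claim follows.

Consequently $C=B^\circ\times\{\lambda\}$ for one value $\lambda$, which we now fix.

(3) We construct a line bundle on $X$ which restricts to a positive power of $L_\lambda$ on the general fibre. The class $\xi$ need not extend to $X^\circ$, so we pass to $W^\circ=X^\circ\times_{B^\circ}X^\circ$, with projections $p_1,p_2$.

Over a ball $V\subset B^\circ$ consider the flat bundle
$$p_1^*L_\lambda\otimes p_2^*L_\lambda^{-1}.$$
It is canonically trivial along the diagonal. Over the intersection of two balls, there is a unique flat isomorphism between the two bundles which respects these trivialisations. So the bundles glue to a flat line bundle on $W^\circ$.

Let $W$ be a desingularisation of the closure of $W^\circ$ in $X\times_BX$ such that $W\setminus W^\circ$ is a divisor with simple normal crossings. The flat bundle extends to a holomorphic line bundle $\mathcal L$ on $W$. To see this, choose a logarithm of the local monodromy once for each boundary component. Where the boundary is $x_1\cdots x_k=0$, these choices determine exponents $a_j$ such that a multivalued flat section times $\prod x_j^{a_j}$ is single valued. Take these products as local frames.

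Put $\mathcal G=p_{2*}\mathcal L$, a coherent sheaf on $X$. Over a ball $V\subset B^\circ$, flat base change and the projection formula give
$$\mathcal G\simeq f^*(f_*L_\lambda)\otimes L_\lambda^{-1}.$$
By (2) its rank $r$ is at least $2$. The sheaf $\mathcal N=(\bigwedge^r\mathcal G)^*$ is reflexive of rank one, hence a line bundle. For general $b$ we have
$$\mathcal N|F_b\simeq L_\lambda^{\,r},\qquad\text{so that}\qquad h^0(F_b,\mathcal N|F_b)\ge2 .$$
This contradicts (3.1). ∎

**(3.3) Proof of Theorem 1.** (1) By the Enriques–Kodaira classification, a surface which does not appear in the table is of one of the following kinds:

(a) it has $\kappa\ge1$;

(b) it is ruled over a curve of genus at least $2$;

(c) it is bimeromorphic to a secondary Kodaira surface or to an elliptic surface of class VII.

Applying (3.1) to $K_X^m$ for all $m\ge1$ excludes (a) for the very general fibre. In case (b) all holomorphic $1$-forms come from the base curve, so (3.1) applied to $\Omega^1_{X/B}$ excludes it. In case (c) we have $b_1=1$ and algebraic dimension $1$, which is excluded by (3.2).

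(2) Taking products with $\mathbf P_{n-3}$, it suffices to treat $n=3$. If $a(F)=0$, then $F\times\mathbf P_1\to\mathbf P_1$ is an algebraic reduction. This gives the tori, K3 surfaces and class VII surfaces of algebraic dimension $0$. The entries of algebraic dimension $1$ are given by (2.1) and (2.3), and those of algebraic dimension $2$ by (1.4). ∎
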